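\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}

\begin{document}

\title[A short proof of $\mu_3<\lambda_1$ in the plane]
{A short proof of the planar Neumann--Dirichlet comparison at the first
Dirichlet threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_j$ and $\lambda_j$ be the Neumann and Dirichlet eigenvalues of a
bounded connected Lipschitz domain in $\R^2$. Tang and Zhang proved that
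$$
\mu_3<\lambda_1
$$
by combining an operator factorization with two sharp isoperimetric theorems.
We give a short self-contained proof that needs none of these, and uses the
derivatives of a Newtonian potential as test functions instead. The same idea
gives $\mu_{k+2}\leq\lambda_k$ for every odd $k$, whatever the number of holes.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded connected Lipschitz domain $\Omega\subset\R^d$, $d\geq2$, write
\[
0=\mu_1<\mu_2\leq\mu_3\leq\cdots
\qquad\text{and}\qquad
0<\lambda_1<\lambda_2\leq\cdots
\]
for the eigenvalues of the Neumann and Dirichlet Laplacians, repeated according
to multiplicity. The comparison of the two sequences goes back to P\'olya's
inequality $\mu_2<\lambda_1$ \cite{Polya}. On smooth convex domains one has
$\mu_{k+d}<\lambda_k$, by Payne \cite{Payne} for $d=2$ and by Levine and
Weinberger \cite{LW} in general. Without convexity, the work of Friedlander
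\cite{Friedlander} and Filonov \cite{Filonov2005} gives $\mu_{k+1}<\lambda_k$.
It is expected that convexity is not needed for the larger shift either; see
\cite[Conjecture~3.2.42]{LMP}.

\begin{conjecture}\label{conj}
For all $\Omega$ as above and all $k\geq1$, one has $\mu_{k+d}\leq\lambda_k$.
\end{conjecture}

Rohleder settled the case of simply connected planar domains \cite{Rohleder},
and later showed that the inequality is strict there \cite{Rohleder2026}. For
planar domains with holes, the case $k=1$ is the following theorem of Tang and
Zhang \cite{TZ}. The main purpose of this paper is to give it an elementary
proof.

\begin{theorem}\label{thm:main}
If $\Omega\subset\R^2$ is a bounded connected Lipschitz domain, then
$\mu_3<\lambda_1$.
\end{theorem}

The proof in \cite{TZ} introduces the conductivity eigenvalues
$0<\gamma_1\leq\gamma_2\leq\cdots$, which belong to the Dirichlet integral on
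mean-zero functions that are constant on each boundary component. If
$\gamma_1>\lambda_1$, it uses the spectral theory of a div--curl operator and
Filonov's strict inequality. If $\gamma_1\leq\lambda_1$, it uses the
Bucur--Henrot theorem on the maximum of $\mu_3$ \cite{BH}, the
Bucur--Durus--Oudet theorem on the minimum of $\gamma_1$ \cite{BDO}, and a
comparison of Bessel zeros. Filonov's proof of $\mu_3<\lambda_1$ for $d\geq3$
\cite{Filonov2026} also rests on \cite{BH}. The proof below uses only the
variational principle, Plancherel's theorem and textbook facts about Sobolev
spaces and the first Dirichlet eigenfunction.

Since it involves no isoperimetric inequality, the method also applies at
higher thresholds. For $s>0$, let $N_D(s)$, $N_{\mathrm c}(s)$ and $N_{N,+}(s)$
be the numbers of Dirichlet, conductivity and nonzero Neumann eigenvalues
strictly below $s$.

\begin{theorem}\label{thm:counting}
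If $\Omega\subset\R^2$ is a bounded connected Lipschitz domain and $s>0$, then
\[
N_{N,+}(s)\geq
\max\bigl\{2\lceil N_{\mathrm c}(s)/2\rceil,\ 2N_D(s)-N_{\mathrm c}(s)\bigr\}.
\]
\end{theorem}

With $N_{\mathrm c}(s)$ as the first entry of the maximum, this is the
three-spectrum inequality of \cite{TZ}. Rounding that entry up to an even
number has the following consequence, which appears to be new for multiply
connected domains when $k\geq3$. We do not settle the case of even $k$.

\begin{corollary}\label{cor:odd}
Conjecture~\ref{conj} holds for $d=2$ and every odd $k$.
\end{corollary}

\subsection{Proof strategy}

Suppose that $\mu_3\geq\lambda_1$, and let $\phi$ be a first Dirichlet
eigenfunction. In suitable coordinates, the Helmholtz decomposition of
$(\phi,0)$ produces a function $u$ on the plane whose gradient vanishes outside
$\Omega$ and whose Rayleigh quotient is at most $\lambda_1$. This step is
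Rohleder's argument \cite{Rohleder}, as adapted to domains with holes in
\cite{TZ}. We reduce it to one application of the Cauchy--Schwarz inequality.

The new step concerns the two partial derivatives $w_1,w_2$ of the Newtonian
potential of $1_\Omega u$. One of them again has Rayleigh quotient at most
$\lambda_1$. Both are \emph{automatically orthogonal to $u$}, in $L^2(\Omega)$
and in energy. Together with the constants, this gives the three test functions
that are needed, and it replaces both isoperimetric theorems.

Up to normalization, $w_1-iw_2$ is the Cauchy transform of $1_\Omega u$. Our
lower bound for its norm is akin to the known relations between the norm of the
Cauchy transform and $\lambda_1$; see \cite{AH,Dostanic,Kalaj}. To exclude
equality we differentiate a Neumann eigenfunction that is locally constant on
the boundary, a device familiar from the Schiffer and Pompeiu problems
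\cite{Berenstein}.

\subsection{Paper organization}

Section~\ref{sec:tools} contains two lemmas, from which
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:first}.
Section~\ref{sec:counting} proves Theorem~\ref{thm:counting} and
Corollary~\ref{cor:odd}; it is not needed for Theorem~\ref{thm:main}.

\section{A Helmholtz decomposition and a Newtonian potential}
\label{sec:tools}

From now on $\Omega\subset\R^2$ is a bounded connected Lipschitz domain, and
functions are real unless stated otherwise. The norm $\|\cdot\|$ is always that
of $L^2(\Omega)$, and means are taken over $\Omega$. Let $H^1_\diamond(\Omega)$
be the space of mean-zero functions in $H^1(\Omega)$. Put
$\nabla^\perp u:=(\partial_2u,-\partial_1u)$ and
\[
\V:=\Bigl\{u\in H^1_{\mathrm{loc}}(\R^2):
\nabla u=0\text{ a.e. outside }\Omega,\ \int_\Omega u=0\Bigr\}.
\]
An element $u\in\V$ is determined by its restriction to $\Omega$. It equals a
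constant $c$ outside a large disk, so $u-c\in H^1(\R^2)$ has compact support.
Integrating the gradients of $u-c$ and $(u-c)^2$ over $\R^2$ gives
\begin{equation}\label{eq:zero}
\int_\Omega\nabla u=0,\qquad\int_\Omega u\nabla u=0\qquad(u\in\V).
\end{equation}

The first lemma is classical; a version with boundary traces is
\cite[Lemma~2.1]{TZ}.

\begin{lemma}\label{lem:helmholtz}
Every $U\in L^2(\Omega;\R^2)$ can be written as $U=\nabla v+\nabla^\perp u$,
where $v\in H^1_\diamond(\Omega)$ and $u\in\V$ depend linearly on $U$, and
$\nabla^\perp u$ is orthogonal to $\nabla H^1(\Omega)$.
\end{lemma}

\begin{proof}
The space $\nabla H^1(\Omega)$ is closed in $L^2(\Omega;\R^2)$ by the
Poincar\'e inequality. Let $\nabla v$, with $v\in H^1_\diamond(\Omega)$, be the
orthogonal projection of $U$ onto it. The extension of $U-\nabla v$ by zero is
orthogonal to $\nabla C_c^\infty(\R^2)$, that is, divergence free in $\R^2$. By
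the Poincar\'e lemma it equals $\nabla^\perp u$ for a unique
$u\in H^1_{\mathrm{loc}}(\R^2)$ of mean zero, and then $u\in\V$.
\end{proof}

The second lemma supplies the additional test function.

\begin{lemma}\label{lem:potential}
To each $u\in\V$ one can associate, linearly, two mean-zero functions
$w_1,w_2\in H^1_{\mathrm{loc}}(\R^2)$ such that
\begin{gather}
\int_\Omega uw_j=0,\qquad
\int_\Omega\nabla u\cdot\nabla w_j=0\qquad(j=1,2),
\label{eq:orth}\\
\int_{\R^2}\bigl(|\nabla w_1|^2+|\nabla w_2|^2\bigr)
=\|u\|^2
=-\int_\Omega(w_1\,\partial_1u+w_2\,\partial_2u).
\label{eq:energy}
\end{gather}
\end{lemma}

\begin{proof}
Let $f:=1_\Omega u$. Its Fourier transform $\hat f$ is smooth, square
integrable and zero at the origin. Therefore
\begin{equation}\label{eq:def}
\hat p_j(\xi):=-i\xi_j|\xi|^{-2}\hat f(\xi)
\end{equation}
defines real functions $p_1,p_2\in H^1(\R^2)$, and
\[
\partial_1p_1+\partial_2p_2=f,\qquad\Delta p_j=\partial_jf.
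\]
Let $w_j$ be $p_j$ minus its mean. Since $u$ and $\nabla u$ have mean zero, it
suffices to prove \eqref{eq:orth} and \eqref{eq:energy} with $p_j$ in place of
$w_j$.

The function $\xi_j|\xi|^{-2}|\hat f(\xi)|^2$ is odd, so $\int_{\R^2}fp_j=0$ by
Plancherel's theorem. Testing $\Delta p_j=\partial_jf$ against $u-c$ gives
$\int_\Omega\nabla u\cdot\nabla p_j=\int_\Omega u\,\partial_ju$, which vanishes
by \eqref{eq:zero}. This proves \eqref{eq:orth}. The first equality in
\eqref{eq:energy} is again Plancherel's theorem. The second follows by testing
$\partial_1p_1+\partial_2p_2=f$ against $u-c$.
\end{proof}

\section{The first Dirichlet threshold}
\label{sec:first}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\lambda:=\lambda_1$ and suppose that $\mu_3\geq\lambda$. Let $\phi>0$ be a
Dirichlet eigenfunction for $\lambda$, and let $\psi$ be a Neumann
eigenfunction for $\mu_2$. Expansion in Neumann eigenfunctions shows that
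\begin{equation}\label{eq:var}
\|\nabla g\|^2\geq\lambda\|g\|^2
\qquad\text{for all $g\in H^1_\diamond(\Omega)$ with }\int_\Omega g\psi=0,
\end{equation}
with equality only if $g$ is zero or a Neumann eigenfunction for $\lambda$.

\smallskip
\emph{Step 1: there is a nonzero $u\in\V$ with
$\|\nabla u\|^2\leq\lambda\|u\|^2$.}
Rotate the coordinates so that the first component of the vector
$\int_\Omega\phi\nabla\psi$ is zero. By Lemma~\ref{lem:helmholtz}, write
$(\phi,0)=\nabla v+\nabla^\perp u$. Here $u\neq0$, since otherwise
$\partial_2\phi=\partial_1\partial_2v=0$, which is impossible for a nonzero
element of $H_0^1(\Omega)$. As $\phi=\partial_1v+\partial_2u$, we have
\[
\|\phi\|^2=-\int_\Omega(v\,\partial_1\phi+u\,\partial_2\phi)
\leq\bigl(\|v\|^2+\|u\|^2\bigr)^{1/2}\sqrt\lambda\,\|\phi\|,
\]
and hence
\[
\|\nabla v\|^2+\|\nabla u\|^2=\|\phi\|^2
\leq\lambda\bigl(\|v\|^2+\|u\|^2\bigr).
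\]
Moreover,
$\mu_2\int_\Omega v\psi=\int_\Omega\nabla v\cdot\nabla\psi
=\int_\Omega\phi\,\partial_1\psi=0$.
Thus $\|\nabla v\|^2\geq\lambda\|v\|^2$ by \eqref{eq:var}, and the claim
follows by subtraction.

\smallskip
\emph{Step 2: $\V$ contains a Neumann eigenfunction for $\lambda$.}
Take $w_1,w_2$ from Lemma~\ref{lem:potential}. By \eqref{eq:energy}, the
Cauchy--Schwarz inequality and Step~1,
\[
0<\int_{\R^2}\bigl(|\nabla w_1|^2+|\nabla w_2|^2\bigr)=\|u\|^2
\leq\lambda\bigl(\|w_1\|^2+\|w_2\|^2\bigr).
\]
So one of the two functions, call it $w$, satisfies $\|w\|>0$ and
$\int_{\R^2}|\nabla w|^2\leq\lambda\|w\|^2$. Choose $(\alpha,\beta)\neq(0,0)$
so that $z:=\alpha u+\beta w$ is orthogonal to $\psi$. By \eqref{eq:orth} there
are no cross terms in the norm or the energy of $z$. Hence $\|z\|>0$ and
\[
\int_{\R^2}|\nabla z|^2\leq\lambda\|z\|^2\leq\int_\Omega|\nabla z|^2,
\]
where the second inequality is \eqref{eq:var}. Equality must hold throughout.
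Thus $z\in\V$, and $z$ is a Neumann eigenfunction for $\lambda$.

\smallskip
\emph{Step 3: contradiction.}
Since $\nabla z$ vanishes outside $\Omega$, the weak Neumann equation says that
$-\Delta z=\lambda1_\Omega z$ in $\R^2$. Hence $z\in H^2_{\mathrm{loc}}(\R^2)$.
Each $\partial_jz$ is then an $H^1(\R^2)$ function vanishing outside the
Lipschitz domain $\Omega$, and so it lies in $H_0^1(\Omega)$. It solves
$-\Delta\partial_jz=\lambda\,\partial_jz$ in $\Omega$, and is therefore a
multiple of $\phi$. But $\phi>0$, while $\partial_jz$ has mean zero by
\eqref{eq:zero}. Thus $\nabla z=0$, which is absurd because $\lambda>0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} remains true for every bounded connected open set
$\Omega\subset\R^2$ for which $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$.
Only the end of Step~3 has to be changed. Choose a unit vector $a$ so that
$y:=\partial_az$ is orthogonal to $\psi$. Then $y\in\V$, and
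\[
\|\nabla y\|^2=\int_{\R^2}\Delta z\,\partial_ay
=-\lambda\int_{\R^2}z\,\partial_ay=\lambda\|y\|^2.
\]
By the equality case of \eqref{eq:var}, $-\Delta y=\lambda1_\Omega y=\lambda y$
in $\R^2$. As $y$ has compact support, $y=0$. Since $z$ is constant outside a
disk, it is then constant everywhere, a contradiction.
\end{remark}

\section{Parity and the three-spectrum counting inequality}
\label{sec:counting}

Each component of $\partial\Omega$ is the boundary of its own component of
$\R^2\setminus\overline\Omega$. Extension by constants therefore identifies
$\V$ with the space of functions in $H^1_\diamond(\Omega)$ whose trace is
constant on each boundary component. This is the form domain of the
conductivity problem.

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
Set $q[g,h]:=\int_\Omega(\nabla g\cdot\nabla h-sgh)$. By the min--max
principle, $n:=N_{N,+}(s)$ and $m:=N_{\mathrm c}(s)$ are the largest dimensions
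of subspaces of $H^1_\diamond(\Omega)$ and of $\V$, respectively, on which $q$
is negative definite. In particular, $n\geq m$.

We first recover the bound $n+m\geq2N_D(s)$ of \cite{TZ}. Let $E$ be spanned by
the Dirichlet eigenfunctions with eigenvalues below $s$, and let
$0\neq U\in E\times E$. With $\curl U:=\partial_1U_2-\partial_2U_1$,
integration by parts gives
\[
\|\diver U\|^2+\|\curl U\|^2=\|\nabla U_1\|^2+\|\nabla U_2\|^2<s\|U\|^2.
\]
Write $U=\nabla v+\nabla^\perp u$ as in Lemma~\ref{lem:helmholtz}. Then
$\|U\|^2=\int_\Omega(u\curl U-v\diver U)$, so the Cauchy--Schwarz inequality
yields
\[
\|\nabla v\|^2+\|\nabla u\|^2=\|U\|^2<s\bigl(\|v\|^2+\|u\|^2\bigr).
\]
Thus $q\oplus q$ is negative definite on a subspace of
$H^1_\diamond(\Omega)\oplus\V$ of dimension $2N_D(s)$, and the bound follows.

It remains to show that $n\geq m+1$ when $m$ is odd. Let $M$ be the
complexification of an $m$-dimensional subspace of $\V$ on which $q$ is
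negative definite. Extend $q$ to a complex bilinear form, and extend the map
$Tu:=w_1+iw_2$ given by Lemma~\ref{lem:potential} to a complex linear map. By
\eqref{eq:orth} and polarization, the bilinear form $(u',u)\mapsto q[u',Tu]$ is
antisymmetric on $M$. Since $m$ is odd, it is degenerate: there is
$0\neq u\in M$ such that $w:=Tu$ satisfies $q[u',w]=0$ for all $u'\in M$.

From \eqref{eq:def} we read off
\[
(\partial_1-i\partial_2)w=1_\Omega u,\qquad
\int_{\R^2}|\nabla w|^2=\|u\|^2.
\]
Let $c$ be the value of $u$ near infinity. Testing the first identity against
$\bar u-\bar c$, and applying Plancherel's theorem to this function, we obtain
\[
\|u\|^2=-\int_\Omega w\,(\partial_1-i\partial_2)\bar u
\leq\|w\|\,\|\nabla u\|<\sqrt s\,\|w\|\,\|u\|.
\]
Hence $\|\nabla w\|^2\leq\|u\|^2<s\|w\|^2$, that is, $q[w,\bar w]<0$. The space
$M$ is invariant under conjugation, so $w$ is orthogonal to $M$ for the
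Hermitian form $q[g,\bar h]$. This form is therefore negative definite on the
$(m+1)$-dimensional space $M\oplus\C w$ of mean-zero functions, and
$n\geq m+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
Let $k$ be odd and $s>\lambda_k$, so that $N_D(s)\geq k$. If
$N_{\mathrm c}(s)\geq k$, the first entry of the maximum in
Theorem~\ref{thm:counting} is at least $k+1$. Otherwise the second entry is at
least $k+1$. In both cases $\mu_{k+2}<s$, and we let $s\downarrow\lambda_k$.
\end{proof}

\section*{Statement on AI usage}

The arguments and the text of this paper were produced by Claude, an AI model.

\end{document}
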